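\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}

\title{The exact regularity of invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-elementary geometrically finite group of isometries of real hyperbolic space of dimension $d+1$, with limit set $\Lambda$. Let $\phi$ be an invariant distribution section of a homogeneous bundle $V(\sigma_\lambda)$ on the sphere at infinity, twisted by any finite-dimensional representation of $\Gamma$. We prove:

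\emph{If $\phi$ is supported on $\Lambda$ and is not smooth, and $1<p<\infty$, then}
\[
\phi\in H^{p,s}\quad\Longleftrightarrow\quad s<\Ree\lambda-\frac d2+\frac dp-\max(\theta_p,\beta).
\]
Here $\theta_p$ is the growth rate of a twisted orbit count, equal to $\dim_H(\Lambda)/p$ for unitary twists. The number $\beta$ is the leading exponent of the constant terms of $\phi$, equal to $-\infty$ for cusp forms. This replaces a lower bound of Bunke and Olbrich by the exact value. It needs none of their hypotheses of deformability, strong support, admissibility of the twist, or non-integrality of $\lambda$. For semisimple twists we decide membership in every Besov space $B^s_{p,q}$, $1\le p,q\le\infty$.
\end{abstract}

\tableofcontents

\section{Statement of the result}

\subsection{Introduction and statement of the main theorem}

We use the half-space model $X=\R^d\times(0,\infty)$ of real hyperbolic space of dimension $n=d+1\ge2$, with boundary $\partial X=\R^d\cup\{\infty\}$ and base point $o=(0,1)$. The group $G$ is $SO(1,n)_0$ or $Spin(1,n)$. We write $K$ for the stabilizer of $o$, and put $|g|=\dist(o,go)$ and $\rho=d/2$. The stabilizer of $\infty$ is $MAN$, where $N$ consists of the translations $n_v$, $A$ consists of the dilations $a_t:x\mapsto e^tx$, and $M$ acts by rotations. Fix $w\in K$ exchanging $0$ and $\infty$.

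A finite-dimensional unitary representation $\sigma$ of $M$ and a number $\lambda\in\C$ determine a homogeneous bundle $V(\sigma_\lambda)$ on $\partial X$. Over $\R^d$ its sections are $V_\sigma$-valued functions, and the action $\pi$ of $G$ satisfies
\[
\pi(n_v)u(x)=u(x-v),\qquad \pi(a_t)u(x)=e^{t(\lambda-\rho)}u(e^{-t}x),\qquad \pi(m)u(x)=\sigma(m)u(m^{-1}x).
\]
This is the parametrization of \cite{BO}, with the positive root taken as unit. Let $\cD$ be the space of distribution sections.

Let $\Gamma\subset G$ be discrete, non-elementary and geometrically finite. Torsion is allowed. We denote by $\Lambda$ its limit set, by $\Omega$ the complement, and by $\delta$ the critical exponent of $\sum e^{-s|\gamma|}$, which equals $\dim_H\Lambda$ \cite{Su}. A \emph{twist} is any finite-dimensional complex representation $(\tau,V_\tau)$ of $\Gamma$. An element $\phi\in\cD\otimes V_\tau$ is \emph{invariant} if
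\[
\pi(\gamma^{-1})\phi=\tau(\gamma)\phi\qquad(\gamma\in\Gamma).
\]
Its \emph{components} are the elements of $\cD$ obtained by applying linear forms on $V_\tau$.

We measure regularity by the Sobolev spaces $H^{p,s}$ and the Besov spaces $B^s_{p,q}$, $1\le p,q\le\infty$, on $\partial X$ \cite{Tr}. The space $B^s_{\infty,\infty}$ is the H\"older--Zygmund space. For $s'>s$ one has $B^{s'}_{p,\infty}\subset B^s_{p,1}$, and for $1<p<\infty$ one has $B^s_{p,1}\subset H^{p,s}\subset B^s_{p,\max(p,2)}$.

The main theorem of Bunke and Olbrich \cite{BO} says that $\phi\in H^{p,s}$ for all $s$ below
\begin{equation}\label{old}
r_{p,\lambda}(\Gamma)=\min\Big(\Ree\lambda-\rho-\delta_\tau+\frac{d-\delta}p,\ \ 2\Ree\lambda+\frac dp-\max_P(k_P+\ell_P)\Big).
\end{equation}
Here $\delta_\tau$ is the exponential growth rate of $\|\tau(\gamma)\|$ with respect to $|\gamma|$. The index $P$ runs over the cusps, $k_P$ is the rank, and $\ell_P$ is twice the growth rate of $\tau$ on the cusp group. They assume that $\tau$ is admissible, and that $\phi$ is stably deformable and strongly supported on $\Lambda$. For cusp forms with $2\lambda\notin\Z$ they drop the second term, and they expect the restriction on $\lambda$ to be unnecessary.

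We determine the regularity exactly, with none of these assumptions. The answer involves two exponents.

\begin{ddd}
Suppose that $\phi$ is invariant and not smooth. Let $V'\subset V_\tau$ be the smallest subspace such that the image of $\phi$ in $\cD\otimes(V_\tau/V')$ is smooth. It carries a subrepresentation $\tau'$. For $T\in\nat_0$ and $1\le p\le\infty$ put
\[
Z_p(T)=\Big(\sum_{T\le|\gamma|<T+1}\|\tau'(\gamma)\|^p\Big)^{1/p},\qquad \theta_p=\limsup_{T\to\infty}\frac1T\log Z_p(T),
\]
with a maximum in place of the sum if $p=\infty$.
\end{ddd}

We have $\theta_p\le\delta_\tau+\delta/p$, and $\theta_p=\delta/p$ for unitary twists. Also $\theta_p\ge0$, because $\|\tau'(\gamma)\|\,\|\tau'(\gamma^{-1})\|\ge1$.

Now suppose that $\supp\phi\subset\Lambda$. For each cusp $P$ choose $g_P\in G$ moving $\infty$ to a corresponding parabolic fixed point, as in Subsection \ref{geom}. Proposition \ref{expand} gives an asymptotic expansion
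\begin{equation}\label{exp}
\pi(a_{-t}g_P^{-1})\phi\ \sim\ \sum_z e^{zt}(\Phi_z+t\Phi'_z)\qquad(t\to+\infty),
\end{equation}
which depends only on the constant term of $\phi$ at $P$. Its exponents are of two kinds:
\begin{equation}\label{kinds}
z=k_P-\rho-\lambda+j\quad(j\in\Z,\ j\le\ell_P),\qquad\qquad z=\lambda+\rho+j\quad(j\in\nat_0).
\end{equation}
The first kind comes from the moments of the constant term. The second kind comes from derivatives of the Dirac measure at the cusp.

\begin{ddd}
Let $\beta_P$ be the largest $\Ree z$ for which $(\Phi_z,\Phi'_z)$ is not smooth, and let $\beta=\max_P\beta_P$. Empty maxima are $-\infty$. We call $P$ \emph{logarithmic} if some $\Phi'_z$ with $\Ree z=\beta_P$ is not smooth.
\end{ddd}

\begin{theorem}\label{main}
Let $\sigma,\lambda,\tau$ be arbitrary, and let $\phi$ be a non-smooth invariant distribution supported on $\Lambda$. For $1\le p\le\infty$ put
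\[
\Theta_p=\max(\theta_p,\beta),\qquad r_p(\phi)=\Ree\lambda-\rho+\frac dp-\Theta_p .
\]
\begin{enumerate}
\item For $q<\infty$ we have $\phi\in B^s_{p,q}$ if and only if $s<r_p(\phi)$. In particular, for $1<p<\infty$,
\[
\phi\in H^{p,s}\quad\Longleftrightarrow\quad s<r_p(\phi).
\]
\item The following conditions are necessary for $\phi\in B^{r_p(\phi)}_{p,\infty}$:
\begin{enumerate}
\item[\rm(G)] $Z_p(T)=O(e^{\Theta_pT})$;
\item[\rm(L)] no cusp with $\beta_P=\Theta_p$ is logarithmic.
\end{enumerate}
They are also sufficient if $p=\infty$ or $\beta\ne\theta_p$. Condition {\rm(G)} always holds if $\tau'$ is semisimple or $\beta>\theta_p$.
\item If $p<\infty$, $\beta=\theta_p$ and $\tau'$ is irreducible, then $\phi\notin B^{r_p(\phi)}_{p,\infty}$.
\end{enumerate}
\end{theorem}

The support condition can be relaxed. The expansion \eqref{exp} exists, and so $r_p(\phi)$ is defined, whenever $\supp\phi\cap\Omega$ is compact modulo $\Gamma$. For convex cocompact $\Gamma$ this includes every invariant distribution.

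\begin{theorem}\label{off}
Let $\phi$ be invariant and not smooth, with $\supp\phi\cap\Omega$ compact modulo $\Gamma$. Then $\phi\notin B^{r_p(\phi)}_{p,q}$ for $q<\infty$. For $s<r_p(\phi)$ we have $\phi\in B^s_{p,\infty}$ if and only if $\phi|_\Omega$ is locally in $B^s_{p,\infty}$.
\end{theorem}

\noindent\underline{Remarks.}
\begin{enumerate}
\item If $\tau$ is semisimple, we can split $\phi$ into pieces with irreducible twists. Theorem \ref{main} then decides membership in every $B^s_{p,q}$. For other twists one case is left undecided: $q=\infty$ and $s=r_p(\phi)$, when $p<\infty$, $\beta=\theta_p$ and $\tau'$ is reducible.
\item The excluded situations are trivial. Smooth invariant sections are polynomial (Lemma \ref{poly}). If $\Gamma$ is elementary, a distribution supported on $\Lambda$ is a finite sum of derivatives of Dirac measures.
\item It is conjectured in \cite{BO} that every invariant distribution is stably deformable. We neither use nor prove this.
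\end{enumerate}

\subsection{Idea of the proof}

Let $\psi$ be a compactly supported test function with many vanishing moments, and put $W(g)=\langle\pi(g^{-1})\phi,\psi\rangle$. On $NA$ this is a wavelet transform of $\phi$, so its growth determines the Besov regularity. On $G$ it satisfies $W(\gamma g)=\tau'(\gamma)W(g)$. Since $\psi$ has compact support, only a neighbourhood of the convex hull of $\Lambda$ contributes. The thick part of the hull gives $\theta_p$, and the horoballs give $\beta$.

For the converse we need $W$ to be uniformly non-zero on translates of $NA$. A distribution whose wavelet transform vanishes on such a translate has at most one singular point. This is impossible for a non-smooth distribution whose $\Gamma$-translates span a finite-dimensional space.

\subsection{Specializations}

\subsubsection{Cusp forms and convex cocompact groups}

A \emph{cusp form} is an invariant distribution supported on $\Lambda$ whose constant terms vanish. If $\Gamma$ is convex cocompact, the last condition is empty. Cusp forms have $\beta=-\infty$.

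\begin{kor}\label{cusp}
For every $\lambda\in\C$ a non-smooth cusp form has $r_p(\phi)=\Ree\lambda-\rho+d/p-\theta_p$. If the twist is unitary, then
\[
r_p(\phi)=\Ree\lambda-\rho+\frac{d-\delta}p,
\]
and $\phi\in B^s_{p,q}$ if and only if either $s<r_p(\phi)$, or $s=r_p(\phi)$ and $q=\infty$.
\end{kor}

Thus the cusp form bound of \cite{BO} holds for all $\lambda$, and for unitary twists it is sharp for each non-smooth cusp form.

For other twists it can be far from sharp. Let $n=2$, let $\Gamma$ be cocompact, and let $\lambda=\rho+j$ with $j\in\nat$. Let $u$ be the boundary value of the Eichler integral of a non-zero holomorphic form of weight $2j+2$. Then $u$ and the polynomials of degree at most $2j$ span a $\Gamma$-module $E\subset\cD$. The identity $\phi\in E\otimes E^*$ is invariant, and $\tau'$ is trivial. Hence $r_p(\phi)=j$. Since $\delta_\tau\ge j$, the bound \eqref{old} is at most $0$.

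\subsubsection{$\Gamma$ has finite covolume}

Here the support condition is empty. Take $\tau$ trivial and $2\lambda\notin\Z$. The constant term at $P$ is the homogeneous extension of a constant $c_P$ on $\R^d$, plus a distribution $u_P$ supported at the cusp. Then $r_p(\phi)$ is the least of the numbers
\begin{equation}\label{lattice}
\Ree\lambda-\rho,\qquad 2\Ree\lambda-d+\frac dp\ \ (\text{if some }c_P\neq0),\qquad \frac dp-d-\operatorname{ord}u_P\ \ (\text{for }u_P\ne0).
\end{equation}

\subsubsection{The Patterson--Sullivan measure}

Let $\delta<d$ and $\lambda=\delta-\rho$. The measure has no atoms \cite{Su}, so no exponent of the second kind occurs, by \eqref{noatom} below. Its constant terms are positive, so $\beta_P=k_P-\delta$. If $k$ is the maximal rank of a cusp, then
\[
r_p=\delta-d+\frac dp-\max\Big(\frac\delta p,\ k-\delta\Big).
\]
The measure lies in $B^{r_p}_{p,\infty}$ except when $k>\delta$ and $p=\delta/(k-\delta)$.

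\subsubsection{Residues of Eisenstein series}

The distributions treated in \cite{BO} include the boundary values of residues of Eisenstein series. For them $\beta$ can be bounded in advance.

\begin{prop}\label{strong}
Let $\tau$ be admissible, and let $\phi$ be stably deformable and strongly supported on the limit set, in the sense of \cite{BO}. Then $\beta_P\le k_P+\ell_P-\rho-\Ree\lambda$. If equality holds, $P$ is not logarithmic.
\end{prop}

Together with $\theta_p\le\delta_\tau+\delta/p$ this gives $r_p(\phi)\ge r_{p,\lambda}(\Gamma)$. So Theorem \ref{main} contains the estimate \eqref{old}. For semisimple $\tau$ it also gives the endpoint $\phi\in B^{r_{p,\lambda}(\Gamma)}_{p,\infty}$, except possibly when $p<\infty$ and the two terms in \eqref{old} coincide.

\subsection{Related results}

\subsubsection{Results of Otal, Schmid, and Grellier--Otal}

For $n=2$, H\"older estimates are due to Otal \cite{Ot} and Schmid \cite{Sc}; see also Miller and Schmid \cite{MS}. Schmid treats square integrable distributions and proves optimality in some cases. His exponents are those in \eqref{lattice} with $p=\infty$ and $\operatorname{ord}u_P=0$. Grellier and Otal \cite{GO} characterize the boundary values of bounded eigenfunctions on $X$ by a H\"older condition. This corresponds to $p=\infty$ with $\sigma$ and $\tau$ trivial.

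\subsubsection{Results of Lott and Stratmann}

For convex cocompact $\Gamma$ and a range of degrees $j$, Lott \cite{Lo} shows that invariant currents of degree $j$ on $\Lambda$ lie in $H^{2,s}$ for $s<-j$. The bound was raised to $-j+(d-\delta)/2$ in \cite{BO}, and Corollary \ref{cusp} shows that this value is exact. The multifractal analysis of the Patterson--Sullivan measure is due to Stratmann \cite{St}. For this particular distribution $r_p$ can also be extracted from the global measure formula \cite{SV}.

\subsubsection{Results of Bernstein--Reznikov and their extensions}

Bernstein and Reznikov \cite{BR2} study $L^2$-Sobolev norms of automorphic functionals for lattices. Bernstein, Ganguly, Kr\"otz, Kuit and Sayag \cite{BGKKS} determine which Sobolev norms dominate the automorphic sup norm on compact quotients of reductive groups, and in several non-compact cases. For the unitary principal series of our $G$ their threshold is $\rho$. It matches the case $p=2$, $\delta=d$, $\Ree\lambda=0$ of Corollary \ref{cusp}.

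\subsubsection{Sources of the method}

Wavelets were applied to functions with automorphic symmetry in \cite{HT,Ja}, and later in \cite{Pa}. Moving dyadic pieces of a test function by the group is a device of \cite{BR1}. Lemma \ref{extend} adapts Feng's argument for irreducible matrix products \cite{Fe}.

\section{Cusps and orbit growth}

From now on $\phi$ is invariant and not smooth, and $\supp\phi\cap\Omega$ is compact modulo $\Gamma$. Let $\|\cdot\|_m$ be the norm dual to the $C^m$-norm on test sections. For this norm $\|\pi(g)\|\le C_me^{C_m|g|}$.

We may replace $V_\tau$ by the smallest subspace $V$ with $\phi\in\cD\otimes V$, which is a subrepresentation. Then
\begin{equation}\label{mod}
\|\tau(\gamma)\|\asymp\|\pi(\gamma^{-1})\phi\|_m\le Ce^{C|\gamma|}
\end{equation}
for large $m$. In particular $\theta_p$ is finite.

\subsection{Geometric finiteness}\label{geom}

Let $\cC_R$ be the closed $R$-neighbourhood of the convex hull of $\Lambda$, with $R$ so large that $o\in\cC_R$. There are finitely many orbits of parabolic fixed points. In each we choose a point $\infty_P$, with stabilizer $\Gamma_P$, and we choose $g_P\in G$ with $g_P\infty=\infty_P$. We speak of \emph{$P$-coordinates} when everything is transported by $g_P^{-1}$. We then write $k=k_P$ and $x=(x',x'')\in\R^k\times\R^{d-k}$. By the structure theory of geometrically finite groups \cite{Bow}, we can arrange the following in $P$-coordinates.
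\begin{enumerate}
\item[(a)] $\Gamma_P$ has a subgroup of finite index of the form $\{\zeta_v=n_vm_v:v\in L\}$. Here $L\subset\R^k$ is a lattice, and $v\mapsto m_v$ is a homomorphism with dense image in a torus $\T\subset M$ fixing $\R^k$ pointwise.
\item[(b)] $\Lambda\setminus\{\infty\}$ lies in a slab $|x''|\le C$. Hence $|x''|\le C_R(1+y)$ for $(x,y)\in\cC_R$.
\item[(c)] Let $H_P=\{y>1\}$. The horoballs $\gamma H_P$, for all $P$ and $\gamma\in\Gamma/\Gamma_P$, are disjoint and do not contain $o$. The group $\Gamma$ acts cocompactly on their complement in $\cC_R$.
\end{enumerate}

On the orbit $\Gamma o$ we thus have $y\le1$ and $|x''|\le C$. If $K_0\subset\Omega$ is compact, every geodesic from $\Lambda$ to $\gamma K_0$ passes within bounded distance of $\gamma o$. So $\Gamma K_0$ lies in a slab, and hence so does $\supp\phi\setminus\{\infty\}$.

Choose representatives $\Gamma^P$ for $\Gamma/\Gamma_P$ such that the points $\gamma^{-1}o$, $\gamma\in\Gamma^P$, have bounded $P$-coordinates. The formula
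\[
\cosh\dist((x,y),(x_0,y_0))=\frac{|x-x_0|^2+y^2+y_0^2}{2yy_0}
\]
then gives, for $\gamma\in\Gamma^P$ and $y\ge1$,
\begin{equation}\label{dist}
\dist(o,\gamma g_P(x,y))=|\gamma|+\log y+2\log(1+|x|/y)+O(1).
\end{equation}
In particular $|\gamma\zeta_v|=|\gamma|+2\log(1+|v|)+O(1)$, and likewise $|\zeta_v|=2\log(1+|v|)+O(1)$.

\subsection{The constant term and the expansion}\label{const}

We fix $P$ and work in $P$-coordinates. By \eqref{mod}, $\|\tau(\zeta_v)\|$ grows polynomially. So the Jordan decomposition reads
\[
\tau(\zeta_v)=s(v)e^{Y(v)},\qquad Y(v)=\sum_{i=1}^k v_iY_i,
\]
where $s$ is a direct sum of unitary characters $\chi$ of $L$, and the $Y_i$ are nilpotent and commute with $s$ and with each other. The number $\ell=\ell_P$ is the largest $|I|$ with $Y^I\ne0$. The rest of this subsection uses only this decomposition, invariance under the $\zeta_v$, and the support in a slab.

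Write $\phi=\sum_\chi\phi^\chi$ according to $s$. For a character $\nu$ of $\T$ let $p_\nu$ be the projection onto the $\nu$-eigenspace of $\pi|_\T$. Then
\begin{equation}\label{quasi}
\pi(n_{-v})p_\nu\phi^\chi=\chi(v)\nu(m_v)e^{Y(v)}p_\nu\phi^\chi\qquad(v\in L).
\end{equation}
For each $\chi$ there is at most one $\nu$ with $\chi(v)\nu(m_v)\equiv1$. Summing over these pairs, we define the \emph{constant term}
\[
\phi_P=\sum_{(\chi,\nu)}\frac1{\operatorname{vol}(\R^k/L)}\int_{\R^k/L}e^{-Y(v)}\pi(n_{-v})p_\nu\phi^\chi\,dv .
\]
For an admissible twist one has $\tau(n_v)=e^{Y(v)}$ and $\tau(m_v)=s(v)$. Then $\phi_P$ is the average of $\phi$ over $(\R^k\times\T)/\{\zeta_v\}$, which is the constant term of \cite{BO}.

The distribution $\phi_P$ is again invariant under the $\zeta_v$, and
\begin{equation}\label{polyn}
\pi(n_{-v})\phi_P=e^{Y(v)}\phi_P\quad(v\in\R^k),\qquad\text{so}\qquad\partial^I\phi_P=Y^I\phi_P .
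\end{equation}
Here $\partial^I$ denotes derivatives in $x'$, which act on $\cD$ through the Lie algebra of $N$. On $\R^d$ we therefore have $\phi_P=e^{Y(x')}U(x'')$ with $U$ compactly supported. Let $c_J=\langle U,(x'')^J\rangle/J!$ be its moments.

\begin{prop}\label{expand}
There are $\Phi_z,\Phi'_z\in\cD\otimes V_\tau$ with the following properties.
\begin{enumerate}
\item For every $D$ there is $m$ such that, in the norm $\|\cdot\|_m$ and for $t\ge0$,
\[
\pi(a_{-t})\phi=\sum_{\Ree z\ge-D}e^{zt}(\Phi_z+t\Phi'_z)+O(e^{-Dt}).
\]
The sum is finite, and the same formula holds with $\phi_P$ on the left.
\item Only the exponents \eqref{kinds} occur, and $\Phi'_z=0$ unless $z$ is of both kinds.
\item The components of $\Phi_z$ and $\Phi'_z$ span an $A$-invariant space on which $\pi(a_{-t})$ has the single eigenvalue $e^{zt}$. They are annihilated by $\partial^I$ for $|I|>\ell$.
\end{enumerate}
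\end{prop}

\begin{proof}
Let $\phi$ have order $m_0$, so that $\|\pi(a_{-t})\phi\|_{m_0}\le Ce^{C_0t}$.

\emph{Step 1: the part $\phi-\phi_P$.} Fix a large integer $l$. Let $\Sigma$ be a large finite set of characters of $\T$, and put $p_\Sigma=\sum_{\nu\in\Sigma}p_\nu$. Only finitely many characters occur in the Taylor coefficients in $x''$ of order less than $l$. So we can choose $\Sigma$ such that, for each test section $F$, the section $F-p_\Sigma^tF$ vanishes to order $l$ along the sphere $\R^k\cup\{\infty\}$. The support of $\pi(a_{-t})\phi$ lies within spherical distance $Ce^{-t}$ of this sphere. Cutting off at that scale gives
\[
|\langle\pi(a_{-t})(\phi-p_\Sigma\phi),F\rangle|\le Ce^{(C_0+m_0-l)t}\|F\|_{C^l}.
\]

We may assume that $\Sigma$ contains the characters used in the definition of $\phi_P$. By \eqref{quasi}, $\pi(n_{-v})p_\nu\phi^\chi$ is the product of $e^{Y(v)}$, a unitary character of $\R^k$, and an $L$-periodic function of $v$. Its frequencies therefore form a discrete set. Let $\eta$ be a Schwartz function on $\R^k$ whose Fourier transform equals $1$ near $0$ and has sufficiently small support. Expanding the periodic functions in Fourier series, we get
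\[
\int\eta(v)\pi(n_{-v})p_\Sigma\phi\,dv=\phi_P .
\]
Consequently
\[
\pi(a_{-t})(\phi_P-p_\Sigma\phi)=\int\eta(v)\big(\pi(n_{-e^{-t}v})-1\big)\pi(a_{-t})p_\Sigma\phi\,dv .
\]
All moments of $\eta$ of positive order vanish. By Taylor's formula the right side is $O(e^{(C_0-l)t})$ in the norm $\|\cdot\|_{m_0+l}$. Since $l$ is arbitrary, it remains to treat $\phi_P$.

\emph{Step 2: the constant term.} Put $c_F(t)=\langle\pi(a_{-t})\phi_P,F\rangle$. The dilation $a_t$ acts on test sections by $F\mapsto e^{-t(\lambda+\rho)}F(e^{-t}\,\cdot)$. Let $H$ be its generator, so that $c_{HF}=c_F'$.

Suppose first that $F$ vanishes to order $j_0$ at $\infty$, where $j_0$ exceeds both $m_0$ and $k+\ell-2(\Ree\lambda+\rho)$. Then $F$ is the $C^{m_0}$-limit of its cut-offs in $\R^d$, and all its derivatives on $\R^d$ are $O(|x|^{-2(\Ree\lambda+\rho)-j_0})$. Hence
\[
c_F(t)=\sum_Ie^{(k-\rho-\lambda+|I|)t}\int_{\R^k}\frac{(x')^I}{I!}\langle Y^IU,F(x',e^{-t}\,\cdot)\rangle\,dx' .
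\]
Let $i$ be large and $D=i+1-k+\rho+\Ree\lambda$. Taylor expansion in $x''$ gives, for a suitable $m$,
\begin{equation}\label{moments}
c_F(t)=\sum_{|I|-|J|\ge-i}e^{(k-\rho-\lambda+|I|-|J|)t}\int_{\R^k}\frac{(x')^I}{I!}\langle Y^Ic_J,\partial_{x''}^JF(x',0)\rangle\,dx'+O(e^{-Dt}\|F\|_{C^m}).
\end{equation}
Put
\[
Q_1(z)=\prod_{-i\le j\le\ell}\big(z-(k-\rho-\lambda+j)\big),\qquad Q_2(z)=\prod_{0\le j<j_0}\big(z-(\lambda+\rho+j)\big).
\]
On homogeneous Taylor terms of degree $j$ at $\infty$, the operator $H$ acts by $\lambda+\rho+j$. So $Q_2(H)F$ vanishes to order $j_0$ at $\infty$ for every $F$. Each integral in \eqref{moments} is an eigenfunctional of $H$ whose eigenvalue is a root of $Q_1$. Applying \eqref{moments} to $Q_1(H)Q_2(H)F$, we obtain for all $F$
\begin{equation}\label{ode}
(Q_1Q_2)(d/dt)\,c_F(t)=O(e^{-Dt}\|F\|_{C^m}),
\end{equation}
with a larger $m$.

All roots of $Q_1Q_2$ have real part greater than $-D$. Integration from $+\infty$ gives a solution of size $O(e^{-Dt}\|F\|_{C^m})$ of this inhomogeneous equation. Its difference from $c_F$ is an exponential polynomial whose coefficients are continuous in $F$. Since $Q_1$ and $Q_2$ each have simple roots, this proves 1 and 2. Assertion 3 follows from \eqref{polyn} and the uniqueness of asymptotic expansions.
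\end{proof}

Formula \eqref{moments} computes the coefficients on $\R^d$. In particular, those with $z$ not of the first kind are supported at $\infty$. We also record that if $\Ree\lambda+\rho>0$ and $\phi$ is a measure with no atom at $\infty$, then dominated convergence gives
\begin{equation}\label{noatom}
c_F(t)=o(e^{(\Ree\lambda+\rho)t}).
\end{equation}

\subsection{Growth of the twisted orbit count}

\begin{lem}\label{div}
For every twist, $\limsup_{T\to\infty}e^{-\theta_pT}Z_p(T)>0$.
\end{lem}

\begin{proof}
At a cusp $P$ let $\ell'$ be the degree of the polynomial $e^{Y(v)}|_{V'}$. Then $\|\tau'(\zeta_v)\|$ is $O((1+|v|)^{\ell'})$, and it is at least $c|v|^{\ell'}$ for large $v$ in an open cone. Put $\theta^P=k/(2p)+\ell'/2$. The $\ell^p$-norm of $\|\tau'(\zeta)\|$ over $\zeta\in\Gamma_P$ with $|\zeta|\le T$ is therefore $O(e^{\theta^PT})$. Over those with $|\zeta|=T+O(1)$ it is at least $ce^{\theta^PT}$. So $\theta^P\le\theta_p$, and the lemma holds if there is equality for some $P$. Otherwise choose $\eta>0$ with $\theta^P\le\theta_p-\eta$ for all $P$.

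Let $T_0\le T\le|\gamma|<T+1$, and consider the point of $[o,\gamma o]$ at distance $T_0$ from $o$. If it lies in no horoball, it is near an orbit point $\gamma_1o$, and we put $\zeta=1$. Otherwise the segment enters and leaves that horoball near points $\gamma_1o$ and $\gamma_1\zeta o$, with $\zeta$ in some $\Gamma_P$. In both cases $\gamma=\gamma_1\zeta\gamma_2$, where
\[
|\gamma_1|\le T_0+C,\qquad|\gamma_2|\le T-T_0+C,\qquad|\gamma_1|+|\zeta|+|\gamma_2|=T+O(1).
\]
For $a(T)=e^{-\theta_pT}Z_p(T)$ this yields
\[
a(T)\le c(T_0)\sum_{T_2\le T-T_0+C}a(T_2)e^{-\eta(T-T_0-T_2)},\qquad c(T_0)=C\sum_{T_1\le T_0+C}a(T_1)e^{-\eta(T_0-T_1)}.
\]
Suppose that $a(T)\to0$. Then $c(T_0)\to0$. We can thus fix $T_0>C$ and then $\epsilon\in(0,\eta)$ such that
\[
c(T_0)e^{\epsilon T_0}\sum_{j\ge-C}e^{-(\eta-\epsilon)j}\le1 .
\]
Induction on $T$ gives $a(T)=O(e^{-\epsilon T})$. This contradicts the definition of $\theta_p$.
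\end{proof}

\begin{lem}\label{extend}
Let $\tau'$ be irreducible. There are a finite set $F_0\subset\Gamma$ and constants $c,C>0$ with the following property. For all $S_1,S_2\in\operatorname{End}(V')$ and $y_1,y_2\in X\cup\partial X$ there is $f\in F_0$ such that
\[
\|S_1\tau'(f)S_2\|\ge c\|S_1\|\,\|S_2\|,
\]
and such that a geodesic joins $y_1$ to $fy_2$ and passes within distance $C$ of $o$.
\end{lem}

\begin{proof}
We may take $\|S_1\|=\|S_2\|=1$. By compactness it suffices to find, for each quadruple, one $f\in\Gamma$ such that $S_1\tau'(f)S_2\neq0$ and such that $y_1$ and $fy_2$ are not the same boundary point.

The function $f\mapsto S_1\tau'(f)S_2$ is non-zero, by irreducibility. If no suitable $f$ exists, this function is supported in one coset of the stabilizer of a boundary point. That stabilizer has infinite index. So the function has infinitely many left translates with disjoint supports. But its translates span a finite-dimensional space, a contradiction.
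\end{proof}

\begin{lem}\label{pure}
If $\tau'$ is semisimple, then $Z_p(T)=O(e^{\theta_pT})$.
\end{lem}

\begin{proof}
We may assume that $\tau'$ is irreducible. Apply Lemma \ref{extend} with $S_i=\tau'(\gamma_i)$, $y_1=\gamma_1^{-1}o$ and $y_2=\gamma_2o$. The element $\gamma=\gamma_1f\gamma_2$ has length $|\gamma_1|+|\gamma_2|+O(1)$, and $\gamma_1o$ is near $[o,\gamma o]$. So $\gamma$ and the integer part of $|\gamma_1|$ determine $(\gamma_1,\gamma_2)$ up to boundedly many choices. Hence
\[
Z_p(T_1)Z_p(T_2)\le C\max_{|i|\le C}Z_p(T_1+T_2+i).
\]
For fixed $T>C$, iteration gives integers $T_j$ with $|T_j-jT|\le Cj$ and $Z_p(T_j)\ge(Z_p(T)/C)^j$. Letting $j\to\infty$, we get $Z_p(T)\le Ce^{\theta_p(T+C)}$.
\end{proof}

\section{Some analytic preparations}

\subsection{Polynomial sections}

Let $\cF$ be the space of smooth sections of $V(\sigma_\lambda)$ on $\partial X$ that are polynomial on $\R^d$.

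\begin{lem}\label{poly}
The space $\cF$ is finite-dimensional and $G$-invariant. It contains every finite-dimensional space $E$ of smooth sections that is invariant under a loxodromic element.
\end{lem}

\begin{proof}
Smooth sections are $O(|x|^{2(\Ree\lambda-\rho)})$ at infinity, which bounds the degree. The Lie algebra of $G$ acts by differential operators with polynomial coefficients, so it preserves $\cF$. As $G$ is connected, so does $G$.

For the last assertion we may therefore assume that the loxodromic element is $g=ma_t$ with $t>0$. Let $u\in E$ and $i\in\nat$. Since $u=\pi(g^i)\pi(g^{-i})u$, on any ball about $0$ we have
\[
|\nabla^ju|\le C_j\,e^{it(\Ree\lambda-\rho-j)}\,\|\pi(g^{-1})|_E\|^i .
\]
For large $j$ the right side tends to $0$ as $i\to\infty$.
\end{proof}

It follows that the smooth components of $\phi$ and of the coefficients in \eqref{exp} lie in $\cF$. Modulo $\cF\otimes V_\tau$, the distribution $\phi$ takes values in $V'$. The same then holds for $\phi_P$ and for these coefficients.

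For $u\in\cD\otimes V_\tau$ let $[u]_m$ be the distance from $u$ to $\cF\otimes V_\tau$ in the norm $\|\cdot\|_m$. For large $m$ put
\[
\omega(g)=[\pi(g^{-1})\phi]_m .
\]
By the minimality of $V'$ we have $\omega(\gamma)\asymp\|\tau'(\gamma)\|$ on $\Gamma$. Also $\omega(gh)\asymp\omega(g)$ for $h$ in a compact set.

\subsection{Local means}

Let $\cM_l$ be the space of smooth functions supported in the unit ball of $\R^d$ whose moments of order less than $l$ vanish. We always take $l$ so large that $\cM_l$ annihilates $\cF$. Fix $\psi_0\in\cM_0$ with integral $1$, and put $\psi=\Delta^l\psi_0\in\cM_{2l}$. Then $\hat\psi(\xi)\ne0$ for small $\xi\ne0$.

For $u\in\cD$ and $f\in\cM_l$ put $u_{f,T}(x)=\langle u(x+e^{-T}\,\cdot),f\rangle$. Thus
\begin{equation}\label{mean}
u_{f,T}(x)=e^{-T(\lambda-\rho)}\langle\pi((n_xa_{-T})^{-1})u,f\rangle .
\end{equation}
We need the following local form of the characterization by local means \cite[2.5.3]{Tr}.

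\begin{lem}\label{means}
Let $l$ be large in terms of $s$ and the order $m$ of $u$. Then $u$ is locally in $B^s_{p,\infty}$ on $\R^d$ if and only if
\[
\|u_{f,T}\|_{L^p(U)}=O(e^{-sT})\qquad(T\to\infty)
\]
for all $f\in\cM_l$ and all balls $U$. The constant is bounded in terms of a local Besov norm of $u$. If $u$ is locally in $B^s_{p,q}$ with $q<\infty$, then $O$ can be replaced by $o$.
\end{lem}

\begin{proof}
Let $u_i$ be the Littlewood--Paley pieces of a cut-off of $u$. For every $l'$,
\[
\|(u_i)_{f,T}\|_p\le C\min\big((2^ie^{-T})^l,(2^ie^{-T})^{-l'}\big)\|u_i\|_p .
\]
Summing over $i$ proves necessity and the last two assertions.

Conversely let $\chi\in C_c^\infty(\R^d)$. Taylor's formula for $\chi$ gives
\[
(\chi u)_{\psi,T}=\sum_{|I|<l}e^{-|I|T}\frac{\partial^I_x\chi}{I!}\,u_{x^I\psi,T}+O(e^{(m+d-l)T}).
\]
Since $x^I\psi\in\cM_l$, we get $\|(\chi u)_{\psi,T}\|_p=O(e^{-sT})$. Take $i\ge1$ and $e^T=C2^i$ with $C$ large. Dividing by $\hat\psi$, we see that the $i$-th piece of $\chi u$ is the convolution of $(\chi u)_{\psi,T}$ with a function of bounded $L^1$-norm. Hence $\chi u\in B^s_{p,\infty}$.
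\end{proof}

\subsection{Uniform non-vanishing}

Let $db$ be left Haar measure on $NA$. In the coordinates $b=n_xa_{-t}$ it is $e^{dt}\,dx\,dt$.

\begin{lem}\label{nonv}
Let $\cL\subset\cD$ be a finite-dimensional space whose smooth elements lie in $\cF$, and let $\cH\subset G$ be compact. Suppose there is a subgroup $G_0\subset G$ such that $\pi(G_0)\cL$ spans a finite-dimensional space and each point $h\infty$, $h\in\cH$, has infinite $G_0$-orbit. Then there are a compact set $B\subset NA$ and $c>0$ such that
\[
\int_B|\langle\pi((hb)^{-1})u,\psi\rangle|\,db\ge c\,[u]_m\qquad(u\in\cL\otimes V_\tau,\ h\in\cH).
\]
\end{lem}

\begin{proof}
It suffices to treat $u\in\cL$. Both sides depend only on $u$ modulo $\cF$. By compactness of $\cH$ and of the unit sphere in $\cL/(\cL\cap\cF)$, it is enough to show that $u\in\cF$ if the integrand vanishes on all of $NA$.

In that case the tempered distribution $\pi(h^{-1})u|_{\R^d}$ is annihilated by all translates and dilates of $\psi$. Its Fourier transform is supported at $0$, so it is a polynomial. Thus $u$ is smooth off $h\infty$. If $u$ were singular at $h\infty$, infinitely many of its $G_0$-translates would have distinct one-point singular supports. They would be linearly independent, contrary to the hypothesis. So $u$ is smooth, and $u\in\cF$.
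\end{proof}

\section{Proof of Theorem \ref{main} and its complements}

\subsection{Regularity}\label{upper}

Put $\epsilon_P=1$ if $P$ is logarithmic and $\epsilon_P=0$ otherwise. Let
\[
b(t)=e^{-t}+\sum_{\beta_P>-\infty}(1+t)^{\epsilon_P}e^{\beta_Pt}.
\]

\begin{lem}\label{horo}
Let $m$ be large. For $\gamma\in\Gamma$, $t\ge0$, $R\ge1$ and $j\in\R^k$ with $|j|\le R$,
\[
\omega(\gamma g_Pn_{e^tj}a_t)\le Cb(t)\sum_IR^{|I|}\,\|\tau(\gamma)Y^I|_{V'}\| .
\]
\end{lem}

\begin{proof}
In $P$-coordinates we must estimate $\tau(\gamma)\pi(a_{-t}n_{-v})\phi$ modulo $\cF$, where $v=e^tj$. For the constant term, \eqref{polyn} gives
\[
\pi(a_{-t}n_{-v})\phi_P=\sum_{|I|\le\ell}\frac{j^I}{I!}\,\partial^I\pi(a_{-t})\phi_P .
\]
By Proposition \ref{expand}, $[\partial^I\pi(a_{-t})\phi_P]_m\le Cb(t)$. This term also equals $e^{|I|t}Y^I\pi(a_{-t})\phi_P$, so modulo $\cF$ it takes values in $Y^IV'$. The norm of $\tau(\gamma)$ on $Y^IV'$ is at most $C\|\tau(\gamma)Y^I|_{V'}\|$. This proves the bound for $\phi_P$.

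For $\phi-\phi_P$ choose $v_0\in L$ at bounded distance from $v$, and use invariance under $\zeta_{v_0}$. By Proposition \ref{expand} the contribution is at most $C\|\tau'(\gamma\zeta_{v_0})\|e^{-(\ell+1)t}$. Since $s$ is bounded,
\[
\|\tau'(\gamma\zeta_{v_0})\|\le C\sum_I(e^tR)^{|I|}\|\tau(\gamma)Y^I|_{V'}\| ,
\]
and the lemma follows.
\end{proof}

By (b) and (c) of Subsection \ref{geom}, $\cC_R$ is covered by balls of bounded radius about points $go$. Here $g$ runs through $\Gamma$ and through the elements
\begin{equation}\label{net}
\gamma g_Pn_{e^tj}a_t\qquad(\gamma\in\Gamma^P,\ t\in\nat_0,\ j\in\Z^{k_P}).
\end{equation}
Fix $P,\gamma,t$ and $i\in\nat_0$. There are $O(e^{ki})$ indices $j$ with $e^i\le1+|j|<e^{i+1}$. By \eqref{dist} the corresponding elements \eqref{net} have length $|\gamma|+t+2i+O(1)$.

Let $L_i=\{v\in L:C_1e^i\le|v|<C_1e^{i+1}\}$ with $C_1$ large. We have $\|\tau'(\gamma\zeta_v)\|\asymp\|\tau(\gamma)e^{Y(v)}|_{V'}\|$. Rescale $v$ by $e^i$ and use the equivalence of norms on polynomials of degree at most $\ell$. This shows that the sum in Lemma \ref{horo}, with $R=e^{i+1}$, is at most a constant times the average of $\|\tau'(\gamma\zeta_v)\|$ over $L_i$. So the $\ell^p$-norm of $\omega$ over our $O(e^{ki})$ elements is at most
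\[
Cb(t)\,\big\|\big(\|\tau'(\gamma\zeta_v)\|\big)_{v\in L_i}\big\|_{\ell^p}.
\]
For fixed $P$ the elements $\gamma\zeta_v$ are distinct, and they have length $|\gamma|+2i+O(1)$. Therefore the $\ell^p$-norm of $\omega$ over all centres with $|g|=T+O(1)$ is at most a constant times
\[
\Sigma_p(T)=\big\|\big(b(t)Z_p(u)\big)_{t,u\in\nat_0,\ |t+u-T|\le C}\big\|_{\ell^p}.
\]

After a rotation we may assume that $\infty\in\Lambda$. Let $U$ be a ball, let $f\in\cM_l$, fix $C_2\ge1$, and put
\[
U_T=\{x\in U:\dist_{\R^d}(x,\Lambda)\le C_2e^{-T}\}.
\]
For $x\in U_T$ the point $(x,e^{-T})$ is near a vertical geodesic with both ends in $\Lambda$. So it lies in a fixed $\cC_R$, at distance $T+O(1)$ from $o$. Each ball of the covering accounts for a set of $x$ of measure $O(e^{-dT})$. By \eqref{mean},
\begin{equation}\label{up}
\|\phi_{f,T}\|_{L^p(U_T)}\le Ce^{-(\Ree\lambda-\rho+d/p)T}\,\Sigma_p(T).
\end{equation}

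Now assume that $\supp\phi\subset\Lambda$. Then $\phi_{f,T}$ vanishes on $U\setminus U_T$. Since $\Gamma$ moves $\infty$, local regularity on $\R^d$ is the same as regularity on $\partial X$.

We always have $\Sigma_p(T)=O(e^{(\Theta_p+\eta)T})$ for each $\eta>0$. By Lemma \ref{means}, $\phi\in B^s_{p,q}$ for all $s<r_p(\phi)$ and all $q$.

Suppose that (G) and (L) hold. Then the sequences $e^{-\Theta_pt}b(t)$ and $e^{-\Theta_pu}Z_p(u)$ are bounded. If $\beta\ne\theta_p$, one of them decays exponentially. So $\Sigma_p(T)=O(e^{\Theta_pT})$ if $p=\infty$ or $\beta\ne\theta_p$, and then $\phi\in B^{r_p(\phi)}_{p,\infty}$. Together with Lemma \ref{pure}, this proves all positive assertions of Theorem \ref{main}.

\subsection{Sharpness}\label{lower}

Let $W(g)=\langle\pi(g^{-1})\phi,\psi\rangle$. For a large fixed $R$ let $E_p(T)$ be the $L^p$-norm of $W$ on
\begin{equation}\label{region}
\{\kappa n_xa_{-t}:\ \kappa\in\{1,w\},\ |x|\le R,\ |t-T|\le R\},
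\end{equation}
with respect to $e^{dt}dx\,dt$. By \eqref{mean} and Lemma \ref{means},
\begin{equation}\label{nec}
\phi\in B^{r_p(\phi)}_{p,q}\quad\Longrightarrow\quad
E_p(T)=\begin{cases}O(e^{\Theta_pT})&\text{if }q=\infty,\\ o(e^{\Theta_pT})&\text{if }q<\infty.\end{cases}
\end{equation}
Every boundary point has the form $\kappa x$ with $\kappa\in\{1,w\}$ and $|x|\le1$. The point at distance $T$ on the ray from $o$ to $\kappa x$ is within bounded distance of $\kappa n_xa_{-T}o$.

\medskip\noindent\emph{Step 1: the orbit.} Let $T\le|\gamma|<T+1$. Choose $g=\kappa n_xa_{-T}$ as above with $go$ near $\gamma o$. Then $g=\gamma h$ with $h$ in a fixed compact set, and
\[
W(gb)=\langle\pi((hb)^{-1})\tau(\gamma)\phi,\psi\rangle .
\]
Apply Lemma \ref{nonv} to the span of the components of $\phi$, with $G_0=\Gamma$. It gives $\int_B|W(gb)|\,db\ge c\|\tau'(\gamma)\|$. The sets $gB$ lie in \eqref{region} if $R$ is large. They have bounded overlap because $\Gamma$ is discrete. Hence
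\begin{equation}\label{low1}
E_p(T)\ge cZ_p(T).
\end{equation}

\medskip\noindent\emph{Step 2: the cusps.} Let $\beta_P>-\infty$. For $\Ree z=\beta_P$ put $\Psi_z=\Phi'_z$ if $P$ is logarithmic, and $\Psi_z=\Phi_z$ otherwise. Let $V_P\subset V'$ be the smallest subspace in which all $\Psi_z$ take values modulo $\cF$. It is non-zero. Modulo $\cF$,
\[
\pi(a_{-t}g_P^{-1})\phi=t^{\epsilon_P}e^{\beta_Pt}\big(\Psi(t)+o(1)\big),\qquad\Psi(t)=\sum_ze^{it\Imm z}\Psi_z,
\]
and both terms take values in $V'$. Different $z$ give different generalized eigenvalues of $A$. So $[\tau(\gamma)\Psi(t)]_m\asymp\|\tau(\gamma)|_{V_P}\|$, uniformly in $\gamma$ and $t$.

Fix a large $R_1$. Call $\gamma$ \emph{aligned} if the ray from $o$ to $\gamma\infty_P$ passes within distance $R_1$ of $\gamma o$. For such $\gamma$ write $\gamma\infty_P=\kappa x$ with $|x|\le1$. Then $\kappa n_xa_{-|\gamma|}=\gamma g_Ph$, where $h$ lies in a fixed compact set and $h0=\infty$. So $h=n_\xi m'a_uw$ with $m'\in M$ and with $\xi,u$ bounded. For $t=T-|\gamma|\ge0$ we obtain
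\[
g:=\kappa n_xa_{-T}=\gamma g_Pa_th_t,\qquad h_t=n_{e^{-t}\xi}\,m'a_uw .
\]
The $h_t$ lie in a compact set $\cH$ all of whose elements move $\infty$ into $\R^d$.

Apply Lemma \ref{nonv} to the span of the components of $\Phi_z$ and $\Phi'_z$ with $\Ree z=\beta_P$, taking for $G_0$ the translations along $\R^k$. Its hypotheses hold by Proposition \ref{expand} and Lemma \ref{poly}. We get
\begin{equation}\label{low2}
\int_B|W(gb)|\,db\ge t^{\epsilon_P}e^{\beta_Pt}\big(c\|\tau(\gamma)|_{V_P}\|-o(1)\|\tau'(\gamma)\|\big)
\end{equation}
as $t\to\infty$, uniformly over aligned $\gamma$. For $\gamma=1$ and large $T$ this gives
\begin{equation}\label{low3}
E_p(T)\ge cT^{\epsilon_P}e^{\beta_PT}.
\end{equation}

By \eqref{low1}, \eqref{low3} and Lemma \ref{div}, $E_p(T)$ is not $o(e^{\Theta_pT})$. It is $O(e^{\Theta_pT})$ only if (G) and (L) hold. In view of \eqref{nec}, this completes the proof of assertions 1 and 2.

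\medskip\noindent\emph{Step 3: equal exponents.} Let $p<\infty$, let $\tau'$ be irreducible, and let $\beta_P=\theta_p=\Theta_p$. Call $\gamma$ \emph{good} if it is aligned and $\|\tau(\gamma)|_{V_P}\|\ge c_0\|\tau'(\gamma)\|$.

Apply Lemma \ref{extend} with $S_1=\tau'(\gamma)$, with $S_2$ a projection onto $V_P$, and with $y_1=\gamma^{-1}o$ and $y_2=\infty_P$. For suitable $c_0$ and $R_1$ it shows that every set $\gamma F_0$ contains a good element. By Lemma \ref{div},
\[
\sum_{\gamma\text{ good}}\|\tau'(\gamma)\|^pe^{-p\theta_p|\gamma|}=\infty .
\]
Choose $t_0$ so large that, for good $\gamma$ and $t\ge t_0$, the right side of \eqref{low2} is at least $ce^{\theta_pt}\|\tau'(\gamma)\|$ and $gBo\subset\gamma H_P$. Each coset $\gamma\Gamma_P$ contains boundedly many aligned elements, because for these $\gamma^{-1}o$ has bounded $P$-coordinates. As the horoballs are disjoint, the sets $gB$ have bounded overlap. Hence
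\[
e^{-p\theta_pT}E_p(T)^p\ge c\sum_{\gamma\text{ good},\ |\gamma|\le T-t_0}\|\tau'(\gamma)\|^pe^{-p\theta_p|\gamma|}\longrightarrow\infty .
\]
By \eqref{nec} this proves assertion 3, and with it Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{off}}

Subsection \ref{lower} did not use that $\supp\phi\subset\Lambda$, so the first assertion is already proved. Let $s<r_p(\phi)$, and suppose that $\phi|_\Omega$ is locally in $B^s_{p,\infty}$. Estimate \eqref{up} remains valid. It suffices to bound $\phi_{f,T}$ on $U\setminus U_T$, where we may take $C_2$ large.

Write $\supp\phi\cap\Omega=\Gamma K_0$ with $K_0$ compact, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $K_0$. If $x\in U\setminus U_T$ and $\phi_{f,T}(x)\ne0$, then $x$ is within distance $e^{-T}$ of some $\gamma K_0$. Write $\gamma o=(x_\gamma,e^{-u})$. Then $g_\gamma=n_{x_\gamma}a_{-u}$ equals $\gamma\kappa$ for some $\kappa\in K$, and $\kappa\infty=\gamma^{-1}\infty\in\Lambda$.

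The set $g_\gamma^{-1}\gamma K_0=\kappa^{-1}K_0$ is therefore uniformly bounded in $\R^d$. Its points have Euclidean distance $\asymp1$ from $g_\gamma^{-1}\Lambda=\kappa^{-1}\Lambda$. So the points of $\gamma K_0$ have distance $\asymp e^{-u}$ from $\Lambda$. It follows that $u=|\gamma|+O(1)$ and $e^{u-T}\le C/C_2$.

Put $x_1=g_\gamma^{-1}x$. For large $C_2$, formula \eqref{mean} gives
\[
\phi_{f,T}(x)=e^{-u(\lambda-\rho)}\,\tau(\gamma)\big(\pi(\kappa^{-1})(\chi\phi)\big)_{f,T-u}(x_1).
\]
Here $\chi$ equals $1$ on the support of the test function, so $\tau(\gamma)$ is applied to a vector with values in $V'$. By Lemma \ref{means}, the $L^p$-norm over the $x$ belonging to $\gamma$ is at most
\[
Ce^{-sT}\,\|\tau'(\gamma)\|\,e^{-(\Ree\lambda-\rho+d/p-s)|\gamma|}.
\]
Since $\Ree\lambda-\rho+d/p-s>\theta_p$, the $\ell^p$-norm of these bounds over $\Gamma$ is $O(e^{-sT})$. Hence $\phi\in B^s_{p,\infty}$. The converse is clear.\qed

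\subsection{Proof of Proposition \ref{strong}}

Only this subsection uses scattering theory. We keep the original admissible twist. Passing to a subgroup of finite index, we assume that $\Gamma$ is torsion-free. We show that \eqref{exp} has no term growing faster than $e^{(k+\ell-\rho-\Ree\lambda)t}$.

\medskip\noindent\emph{Reduction to the deformable case.} By definition, $\phi$ becomes deformable and strongly supported after finitely many embeddings and twistings \cite[\S1.1]{BO}. An embedding is injective and $A$-equivariant, and it preserves $k$, $\ell$ and $\lambda+\rho$. So the claim descends along embeddings.

A non-zero coefficient in \eqref{exp} cannot be supported at $0$, by assertion 3 of Proposition \ref{expand}. The claim is therefore equivalent to the estimate
\[
\langle\phi(\epsilon\,\cdot),f\rangle=O(\epsilon^{2\Ree\lambda-k-\ell})\qquad(\epsilon\to0)
\]
in the chart centred at the cusp, uniformly for $f$ in bounded subsets of $C_c^\infty$. Such an estimate is preserved by smooth bundle maps. A twisting is an injective bundle map which raises $\lambda$ by a highest weight $\nu$ and raises $\ell$ by at most $2\nu$ \cite[\S4.1]{BO}. So the claim descends along twistings too.

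We may thus assume that $\phi$ is deformable and strongly supported. These properties survive a further embedding \cite[\S2.2]{BO}, so we may also assume that no cusp has full rank.

\medskip\noindent\emph{A family supported in a slab.} We use the following facts from \cite{BO2} and \cite[\S2]{BO}. The push-down $\pi^\Gamma_*$, which sums a test section over $\Gamma$, continues meromorphically in the spectral parameter $\mu\in\C$, with finite-dimensional singularities. It takes values in a space of smooth sections over $\Gamma\backslash\Omega$. If $ext^\Gamma$ is its adjoint, then $\phi=(ext^\Gamma u_\mu)|_{\mu=\lambda}$ for a holomorphic germ $u_\mu$ with $u_\lambda=0$.

For a holomorphic family $F_\mu$ of test sections, $\langle\phi,F_\lambda\rangle$ thus depends only on the polar part of $\pi^\Gamma_*F_\mu$ at $\lambda$. These polar parts form a finite-dimensional space of tuples of smooth sections. Every linear form on such a space is given by integration against compactly supported smooth sections. So there is a polynomial $\tilde u_\mu$ in $\mu-\lambda$, with coefficients in $C_c^\infty$, such that the constant Laurent coefficient of $\langle\tilde u_\mu,\pi^\Gamma_*F_\mu\rangle$ is always $\langle\phi,F_\lambda\rangle$. Replacing $F_\mu$ by $(\mu-\lambda)^jF_\mu$ shows that there is no pole.

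Hence $\phi_\mu=ext^\Gamma\tilde u_\mu$ is meromorphic on $\C$ and regular at $\lambda$, with $\phi_\lambda=\phi$. All $\phi_\mu$ are invariant and supported in one slab. For large $\Ree\mu$ they are integrable functions, being convergent sums of translates of a smooth compactly supported section.

\medskip\noindent\emph{Absence of the second kind.} Choose a bounded domain in $\C$ whose closure avoids the poles, and which contains $\lambda$ and an open set where $\Ree\mu$ is large. Equation \eqref{ode} holds for $\phi_\mu$ uniformly on this domain, with fixed $i$ and $j_0$. Solving it for $Q_1(d/dt)c_F$ gives
\[
c_{Q_1(H)F}(t)=Q_1(d/dt)c_F(t)=\sum_{0\le j<j_0}b_j(\mu)e^{(\mu+\rho+j)t}+O(e^{-Dt}).
\]
The $b_j$ are holomorphic, because the roots of $Q_2$ are simple. By \eqref{noatom} they vanish for large $\Ree\mu$, and hence everywhere. At $\mu=\lambda$ we conclude that only roots of $Q_1$ occur in \eqref{exp}, and that they occur without a factor $t$. This proves the claim.\qed

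\begin{thebibliography}{99}

\bibitem{BGKKS} J. Bernstein, P. Ganguly, B. Kr\"otz, J. J. Kuit, E. Sayag, \emph{Sobolev gap of Harish-Chandra modules}, arXiv:2510.09370.

\bibitem{BR1} J. Bernstein, A. Reznikov, \emph{Analytic continuation of representations and estimates of automorphic forms}, Ann. of Math. 150 (1999), 329--352.

\bibitem{BR2} J. Bernstein, A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. 2002, no. 40, 2155--2174.

\bibitem{Bow} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem{BO} U. Bunke, M. Olbrich, \emph{Regularity of invariant distributions}, arXiv:math/0103144.

\bibitem{BO2} U. Bunke, M. Olbrich, \emph{Scattering theory for geometrically finite groups}, arXiv:math/9904137.

\bibitem{Fe} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. 170 (2009), 355--394.

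\bibitem{GO} S. Grellier, J.-P. Otal, \emph{Bounded eigenfunctions in the real hyperbolic space}, Int. Math. Res. Not. 2005, no. 62, 3867--3897.

\bibitem{HT} M. Holschneider, Ph. Tchamitchian, \emph{Pointwise analysis of Riemann's ``nondifferentiable'' function}, Invent. Math. 105 (1991), 157--175.

\bibitem{Ja} S. Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev. Mat. Iberoamericana 12 (1996), 441--460.

\bibitem{Lo} J. Lott, \emph{Invariant currents on limit sets}, Comment. Math. Helv. 75 (2000), 319--350.

\bibitem{MS} S. D. Miller, W. Schmid, \emph{The highly oscillatory behavior of automorphic distributions for $SL(2)$}, arXiv:math/0402382.

\bibitem{Ot} J.-P. Otal, \emph{Sur les fonctions propres du Laplacien du disque hyperbolique}, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 161--166.

\bibitem{Pa} C. Pastor, \emph{On the regularity of fractional integrals of modular forms}, arXiv:1603.06491.

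\bibitem{Sc} W. Schmid, \emph{Automorphic distributions for $SL(2,\R)$}, in: Conf\'erence Mosh\'e Flato 1999, Vol. I, Kluwer, 2000, 345--387.

\bibitem{St} B. O. Stratmann, \emph{Weak singularity spectra of the Patterson measure for geometrically finite Kleinian groups with parabolic elements}, Michigan Math. J. 46 (1999), 573--587.

\bibitem{SV} B. Stratmann, S. L. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995), 197--220.

\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
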